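# A short proof of the Dirichlet heat kernel factorization for the fractional Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogdan, Grzywny and Ryznar proved that the Dirichlet heat kernel of the fractional Laplacian in a κ-fat open set is comparable to the free kernel times two survival probabilities. We prove their theorem, with the same dependence of constants, by applying Dynkin's formula to two test functions. The proof uses no Harnack or boundary Harnack inequality, no exit distribution or Lévy system, and no distinction between nearby and distant points. It also gives an upper bound valid in every open set.

## 1. Introduction

Let $d\ge1$ and $0<\alpha<2$. Let $X$ be the isotropic $\alpha$-stable process in $\mathbb R^d$, with generator $L=-(-\Delta)^{\alpha/2}$ and transition density $p(t,x,y)$. For a nonempty open set $D\subset\mathbb R^d$ put $\tau=\inf\{t>0:X_t\notin D\}$. The Dirichlet heat kernel of $D$ is

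$$
p_D(t,x,y)=p(t,x,y)-\mathbb E^x\big[p(t-\tau,X_\tau,y);\ \tau<t\big]. \tag{1}
$$

Let $0<\kappa\le1$. The set $D$ is *$(\kappa,r)$-fat at $x$* if $D\cap B(x,r)$ contains a ball of radius $\kappa r$. It is *$\kappa$-fat* if, for some $R>0$, this holds for all $x\in D$ and $0<r\le R$.

**Theorem 1** (Bogdan, Grzywny and Ryznar [3]). *Let $t>0$ and $x,y\in D$. If $D$ is $(\kappa,t^{1/\alpha})$-fat at $x$ and at $y$, then*

$$
C^{-1}\,\mathbb P^x(\tau>t)\,\mathbb P^y(\tau>t)\le\frac{p_D(t,x,y)}{p(t,x,y)}\le C\,\mathbb P^x(\tau>t)\,\mathbb P^y(\tau>t) \tag{2}
$$

*with $C=C(d,\alpha,\kappa)$. If $D$ is $\kappa$-fat, then (2) holds for all $0<t\le1$ and $x,y\in D$, with $C=C(d,\alpha,\kappa,R)$.*

The second assertion is Theorem 1 of [3]. The first is the stronger, scale-invariant form also proved there. The set $D$ may be unbounded or disconnected.

### Previous proofs

Estimates of this shape go back to Varopoulos [14] in the Gaussian case. For the fractional Laplacian, Chen, Kim and Song [6] treated $C^{1,1}$ sets, and Bogdan and Grzywny [2] treated cones. The proof of Theorem 1 in [3] has five parts.

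1. Survival probabilities at different times are compared with $\mathbb P^x(X_{\tau_U}\in D)$ and $\mathbb E^x\tau_U$, where $\tau_U$ is the exit time from an auxiliary set $U\subset D$. This uses the boundary Harnack principle of [4].
2. The Ikeda–Watanabe formula gives two inequalities for $p_D$ associated with a partition of $D$ into three sets.
3. An upper bound is proved separately for small and large $|x-y|$, and then symmetrized.
4. An interior lower bound is proved, again separately for small and large distances.
5. The lower bounds are chained through an interior ball near $x$ and another near $y$.

Chen, Kim and Song [7] extended this scheme to rotationally symmetric Lévy processes, and Leżaj [12] to non-symmetric stable processes. Cho, Kim, Song and Vondraček [9] replaced the boundary Harnack principle by Dynkin's formula for cutoff functions. Cho and Song [10] removed the resulting assumptions on the generator by the box method. These papers cover many more processes than the present one.

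For the stable process, the simplest earlier proof I know is the scheme above with the cutoff argument of [9] inserted in part 1. It still needs the auxiliary exit problem of part 1 and all of parts 2–5.

### What is new

We replace that scheme by a different argument, based on the time average of the survival probability:

$$
H_t(x)=\frac1t\int_0^t\mathbb P^x(\tau>s)\,ds=\frac{\mathbb E^x[\tau\wedge t]}{t}\ \ge\ \mathbb P^x(\tau>t).
$$

**Theorem 2.** *Let $D\subset\mathbb R^d$ be any open set, $t>0$ and $x,y\in D$.*

*(a) With $C=C(d,\alpha)$,*

$$
p_D(t,x,y)\le C\,H_t(x)H_t(y)\,p(t,x,y).
$$

*(b) If $D$ is $(\kappa,t^{1/\alpha})$-fat at $x$, then, with $c=c(d,\alpha,\kappa)>0$,*

$$
p_D(t,x,y)\ge c\,H_t(x)H_t(y)\,p(t,x,y)
\qquad\text{and}\qquad
\mathbb P^x(\tau>t)\ge c\,H_t(x).
$$

*Theorem 2 implies Theorem 1.* If $D$ is $(\kappa,t^{1/\alpha})$-fat at both points, then (b) gives $cH_t(z)\le\mathbb P^z(\tau>t)\le H_t(z)$ for $z=x,y$. The two kernel bounds then give (2). A $\kappa$-fat set is $(\kappa(R\wedge1),r)$-fat at each of its points for every $r\le1$, which gives the second assertion. ∎

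The main contribution is the proof. Its key step is Lemma 3, a two-sided weighted estimate that holds in every open set and drives both the upper and the lower bound. The statement of Theorem 2 is a by-product that I have not found in the literature: part (a) has no geometric hypothesis, and part (b) has none at $y$.

Several ingredients are familiar:

- Applying Dynkin's formula to a nonnegative function that vanishes at the starting point is the idea of the cutoff argument; see [9] and [11, Section 2].
- The action of $L$ on polynomial weights and bump functions is used in nonlinear diffusion; see Bonforte and Vázquez [5, Lemma 2.1].
- The threefold splitting of time is used in [3].
- The derivation of (9) below is standard; see [9, Section 2.2].

## 2. Standard facts and notation

The proof uses only the following three facts.

**(F1) The free kernel** ([1]; see also [3, (4)]). Up to constants depending on $d$ and $\alpha$, $p(t,x,y)$ is comparable to $t^{-d/\alpha}\wedge t|x-y|^{-d-\alpha}$.

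**(F2) The killed semigroup** ([8, Section 2], [3, Section 2]). The kernel $p_D$ is symmetric in $x$ and $y$, satisfies the Chapman–Kolmogorov equation, and obeys $0\le p_D\le p$. For bounded Borel $f$,

$$
T_tf(x):=\mathbb E^x[f(X_t);\ t<\tau]=\int p_D(t,x,z)f(z)\,dz .
$$

**(F3) Dynkin's formula** (for the generator, see [13, Theorem 31.5]). Let $f$ be a constant plus a $C^2$ function that vanishes at infinity together with its first and second derivatives. Let $\nu(u)=A_{d,\alpha}|u|^{-d-\alpha}$ be the Lévy density. Then

$$
Lf(z)=\frac12\int\big[f(z+u)+f(z-u)-2f(z)\big]\nu(u)\,du
$$

is bounded and continuous, and

$$
\mathbb E^xf(X_{t\wedge\tau})=f(x)+\int_0^tT_sLf(x)\,ds. \tag{3}
$$

By self-similarity, replacing $(t,D,x,y)$ with $(1,t^{-1/\alpha}D,t^{-1/\alpha}x,t^{-1/\alpha}y)$ preserves $p_D/p$, $H_t$, the survival probabilities and the fatness hypothesis. **It therefore suffices to prove Theorem 2 for $t=1$.**

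The symbols $\lesssim$ and $\approx$ denote bounds with constants depending only on $d$ and $\alpha$. The symbol $\gtrsim_\kappa$ also allows dependence on $\kappa$. Put

$$
w(z)=(1+|z|^2)^{-(d+\alpha)/2},\qquad w_y(z)=w(z-y).
$$

Then

$$
p(t,x,y)\approx w(x-y)\ \ (\tfrac12\le t\le2),\qquad w*w\approx w,\qquad w(z+u)\approx w(z)\ \ (|u|\le1). \tag{4}
$$

The first relation follows from (F1). The second follows from the first and $\int p(1,x,z)p(1,z,y)\,dz=p(2,x,y)$. The third follows from $1+|z\pm u|^2\le3(1+|z|^2)$.

We also need a constant $M=M(d,\alpha)\ge1$ such that

$$
Lw\le Mw\qquad\text{and}\qquad L\sqrt w\ge-M\sqrt w. \tag{5}
$$

To obtain it, let $f$ be $w$ or $\sqrt w$. Differentiation gives $|\nabla^2f|\lesssim f$. By Taylor's formula and (4), $|f(z+u)+f(z-u)-2f(z)|\lesssim|u|^2f(z)$ for $|u|\le1$. Since $\int(1\wedge|u|^2)\nu(u)\,du<\infty$, it follows that

$$
\Big|Lf(z)-\int_{|u|>1}f(z+u)\nu(u)\,du\Big|\lesssim f(z).
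$$

The integral is nonnegative. For $f=w$ it is $\lesssim w*w(z)\lesssim w(z)$, because $\nu(u)\lesssim w(u)$ for $|u|>1$. This proves (5).

## 3. The key lemma

Set $\varepsilon=1/(25M)$ and define

$$
Gf(x)=\int_0^\varepsilon T_tf(x)\,dt,\qquad h(x)=G1(x)=\mathbb E^x[\tau\wedge\varepsilon].
$$

Since $\varepsilon(\tau\wedge1)\le\tau\wedge\varepsilon\le\tau\wedge1$, we have $h\approx H_1$.

The lemma says that $G$ acts on every translate of $w$ like multiplication by $h$.

**Lemma 3.** *For every open set $D$, every $x\in D$ and every $y\in\mathbb R^d$,*

$$
\tfrac14\,h(x)\,w_y(x)\le Gw_y(x)\le\tfrac94\,h(x)\,w_y(x). \tag{6}
$$

*Proof.* Fix $x$ and $y$, and let

$$
v(z)=\sqrt{w_y(z)/w_y(x)},\qquad \varphi=(v-1)^2 .
$$

Then $\varphi$ is admissible in (F3), $\varphi\ge0$ and $\varphi(x)=0$. By (5) and translation invariance,

$$
L\varphi=L(v^2)-2Lv\le M(v^2+2v)\le5M(\varphi+1).
$$

The last step uses $5(\varphi+1)-v^2-2v=(2v-3)^2+1$. For $0<t\le\varepsilon$, Dynkin's formula (3) gives

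$$
T_t\varphi(x)\le\mathbb E^x\varphi(X_{t\wedge\tau})=\int_0^tT_sL\varphi(x)\,ds\le5M\big(G\varphi(x)+h(x)\big).
$$

Integrating over $0<t\le\varepsilon$ yields $G\varphi(x)\le\frac15\big(G\varphi(x)+h(x)\big)$. Since $\varphi$ is bounded, $G\varphi(x)$ is finite, and so

$$
G\varphi(x)\le\tfrac14h(x). \tag{7}
$$

Consider the $L^2$ seminorm $\|f\|=\big(G(f^2)(x)\big)^{1/2}$. Inequality (7) says that $\|v-1\|\le\frac12\|1\|$. By the triangle inequality, $\frac12\|1\|\le\|v\|\le\frac32\|1\|$. Squaring gives (6). ∎

## 4. The upper bound: proof of Theorem 2(a)

Let $0<r,s\le\varepsilon$. Since $\frac12\le1-r-s\le1$, we have $p_D(1-r-s,u,z)\lesssim w_z(u)$ by (F2) and (4). Chapman–Kolmogorov and symmetry give

$$
p_D(1,x,y)\lesssim\iint p_D(r,x,u)\,w_z(u)\,p_D(s,y,z)\,du\,dz. \tag{8}
$$

Integrate (8) over $0<r\le\varepsilon$. By Lemma 3 and the identity $w_z(x)=w_x(z)$,

$$
\varepsilon\,p_D(1,x,y)\lesssim\int Gw_z(x)\,p_D(s,y,z)\,dz\lesssim h(x)\,T_sw_x(y).
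$$

Now integrate over $0<s\le\varepsilon$ and use Lemma 3 again:

$$
\varepsilon^2p_D(1,x,y)\lesssim h(x)\,Gw_x(y)\lesssim h(x)h(y)\,w(x-y).
$$

Since $h\approx H_1$ and $w(x-y)\approx p(1,x,y)$, this proves (a). ∎

## 5. The lower bounds: proof of Theorem 2(b)

After a translation we may assume that $B(0,\kappa)\subset D$ and $|x|\le1$. All choices below depend only on $d$, $\alpha$ and $\kappa$.

**Step 1: a small ball.** Let $0<s\le\frac12$ satisfy $s^{1/\alpha}\le\kappa/2$, and put $B=B(0,s^{1/\alpha})$. If $u,z\in B$, then $|u-z|\le2s^{1/\alpha}$, and every point of $D^c$ is at distance at least $\kappa/2$ from $z$. Hence (1) and (F1) give

$$
p_D(s,u,z)\ge c_1s^{-d/\alpha}-c_2\,s\,\kappa^{-d-\alpha},
$$

where $c_1,c_2>0$ depend only on $d$ and $\alpha$. Fix $s$ so small that

$$
p_D(s,u,z)\ge1\qquad\text{for all }u,z\in B. \tag{9}
$$

**Step 2: a bump function.** Fix $\psi\in C_c^\infty(B)$ with $0\le\psi\le1$ and $\psi\not\equiv0$. We claim that there are $b,K>0$ such that

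$$
L\psi+K\psi\ge b\,w\qquad\text{on }\mathbb R^d. \tag{10}
$$

Since $\nu\ge A_{d,\alpha}w$, the last relation in (4) gives $b>0$ such that

$$
L\psi(z)=\int_B\psi(u)\nu(z-u)\,du\ge2b\,w(z)\qquad\text{whenever }\psi(z)=0.
$$

The closed set $F=\{L\psi\le bw\}$ is therefore contained in $\{\psi>0\}$. Thus $F$ is compact, and $\psi$ is bounded away from zero on $F$. As $L\psi$ and $w$ are bounded, (10) holds on $F$ for large $K$. Outside $F$ it holds for every $K\ge0$.

**Step 3: reaching the ball.** Let $z\in D$. Since $\psi$ vanishes on $D^c$, formula (3) reads

$$
T_t\psi(z)=\psi(z)+\int_0^tT_rL\psi(z)\,dr.
$$

For $t\ge\varepsilon$, the product rule, (10) and Lemma 3 give

$$
e^{Kt}\,T_t\psi(z)=\psi(z)+\int_0^te^{Kr}\,T_r(L\psi+K\psi)(z)\,dr\ge b\,Gw(z)\ge\tfrac b4\,h(z)w(z).
$$

Since $\mathbf 1_B\ge\psi$, we obtain

$$
T_t\mathbf 1_B(z)\gtrsim_\kappa H_1(z)\,w(z)\qquad\text{for all }z\in D,\ \ \varepsilon\le t\le1. \tag{11}
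$$

**Step 4: conclusion.** Because $|x|\le1$, (4) gives $w(x)\approx1$ and $w(y)\approx w(y-x)\approx p(1,x,y)$. Taking $t=1$ in (11), we get

$$
\mathbb P^x(\tau>1)\ge T_1\mathbf 1_B(x)\gtrsim_\kappa H_1(x).
$$

Finally take $t=(1-s)/2$, which lies in $[\varepsilon,1]$. By Chapman–Kolmogorov, symmetry, (9) and (11),

$$
\begin{aligned}
p_D(1,x,y)&\ge\int_B\int_Bp_D(t,x,u)\,p_D(s,u,z)\,p_D(t,y,z)\,du\,dz\\
&\ge T_t\mathbf 1_B(x)\;T_t\mathbf 1_B(y)\\
&\gtrsim_\kappa H_1(x)H_1(y)\,p(1,x,y).
\end{aligned}
$$

This proves (b) and completes the proofs of Theorems 2 and 1. ∎

**Remark (exterior sets).** Corollary 1 of [3] states that if $D^c$ is bounded, then (2) holds with $C=C(d,\alpha)$ for all $t>\operatorname{diam}(D^c)^\alpha$ and $x,y\in D$. This follows directly from Theorem 1. Put $r=t^{1/\alpha}$. Then $D^c$ lies in a closed slab of width $r$. The diameter of $B(x,r)$ perpendicular to the slab contains an open segment of length $r/2$ that misses the slab. The open ball with this segment as a diameter lies in $D\cap B(x,r)$. Hence $D$ is $(1/4,r)$-fat at each of its points.
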